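\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hc}{\mathrm c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmspecial}{Theorem}
\renewcommand{\thethmspecial}{\Alph{thmspecial}}
\numberwithin{equation}{subsection}
\numberwithin{theorem}{subsection}

\begin{document}

\title[Almost $L^p$-eigenfunctions]{An elementary proof of the characterization of almost $L^p$-eigenfunctions of the Laplace--Beltrami operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumar, Ray and Sarkar extended the theorem of Roe and Strichartz to Damek--Ricci spaces: a function whose normalized iterates under the Laplacian are bounded in a suitable weak $L^p$-space is an eigenfunction, and on a rank one symmetric space it is a Poisson transform. We give a short proof of both assertions which uses no Fourier transform and no earlier representation theorem. The first follows from integration by parts against an exponential weight. The second follows from the mean value property and one weak limit, and is obtained on all Damek--Ricci spaces. We also recover the version for tempered distributions.
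\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Strichartz \cite{Str}, generalizing Roe \cite{Roe}, showed that a uniformly bounded sequence $(f_k)_{k\in\Z}$ of functions on $\R^n$ with $\Delta f_k=f_{k+1}$ must satisfy $\Delta f_0=-f_0$. He also showed that this is false on hyperbolic $3$-space. Kumar, Ray and Sarkar \cite{KRS} found the correct statements for a space $S$ which is either a Damek--Ricci (DR) space or a rank one Riemannian symmetric space of noncompact type. Their main results are the next two theorems (the notation is explained in section 2).

\begin{thmspecial}\label{thmA}
Let $\alpha\in\R\setminus\{0\}$. Suppose that a measurable function $f$ on $S$ satisfies $\|\Delta^kf\|_{2,\infty}\le C(\alpha^2+\rho^2)^k$ for all $k\in\Z$. Then $\Delta f=-(\alpha^2+\rho^2)f$, and $f=\mathcal P_\alpha F$ for some $F\in L^2(\Sigma)$.
\end{thmspecial}

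\begin{thmspecial}\label{thmB}
Let $1<p<2$. Suppose that a measurable function $f$ on $S$ satisfies $\|\Delta^kf\|_{p',\infty}\le C(4\rho^2/pp')^k$ for all integers $k\ge0$. Then $\Delta f=-(4\rho^2/pp')f$, and $f=\mathcal P_{-i\gamma_p\rho}F$ for some $F\in L^{p'}(\Sigma)$.
\end{thmspecial}

Here $\Sigma$ is the sphere of directions at the origin. If $S=G/K$ is symmetric, then $\Sigma=K/M$ and $\mathcal P_\lambda$ is the usual Poisson transform. The Poisson representation is proved in \cite{KRS} for this case and is left open there for the other DR spaces. As for the negative powers in Theorem \ref{thmA}, we use only that $\Delta(\Delta^kf)=\Delta^{k+1}f$ in the sense of distributions.

In \cite{KRS} the eigenvalue equations are deduced from a theorem on tempered distributions. Its proof rests on the isomorphism theorem for $L^p$-Schwartz spaces. For $p=2$ it follows the Fourier analytic method of Howard and Reese \cite{HR}, and for $p<2$ it needs separate estimates of multipliers on a complex strip. The Poisson representations are then drawn from theorems of Ionescu \cite{Ion} for $p=2$, and of Lohou\'e--Rychener \cite{LR} and Sj\"ogren \cite{Sj} for $p<2$. Ray and Sarkar \cite{RS} shortened the $L^2$ argument on symmetric spaces of any rank: they use the Schwartz isomorphism for the Abel transform to reduce it to the Euclidean theorem. For related developments see \cite{Sar,NS,PB}.

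None of these results is used below. Our argument has two independent parts. In section 3 we average an eigenfunction against an exponential of the distance from $x$ and write the average in polar coordinates about the origin. In the limit this is the Poisson integral. In section 4 we regard $-c^{-1}\Delta$ as the shift $\tau$ on sequences satisfying $-\Delta u_k=cu_{k+1}$. In an $L^2$-norm with an exponential weight depending on $\eps$, Green's formula gives
\[
\|(\tau-1)u\|^2\le C\eps\|u\|^2 .
\]
Since $\|u\|$ grows only like a power of $1/\eps$, some power of $\tau-1$ annihilates $u$. Hence $u_k$ is a bounded polynomial in $k$, that is, a constant. This part works on any complete manifold. Section 5 completes the proofs and derives the theorem on tempered distributions as well.

Several of the devices are borrowed. The weighted form of Green's formula is Agmon's \cite{Ag}. Colding and Minicozzi \cite{CM} iterate an energy inequality to show that ancient solutions of the heat equation are polynomials in time, and Hua \cite{Hua} does so in discrete time. The vector space of all Roe sequences appears in Wallen \cite{Wal}. Recovering a boundary function from averages over large regions occurs in \cite{Ion,BS}, and our limit at the critical exponent resembles Patterson's construction \cite{Pat}. Lemma \ref{growth} is a variant of an estimate in \cite{KRS}, attributed there to \cite{Sj}. The reduction of distributions to spherical means in subsection 5.2 is also modelled on \cite{KRS}.

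\section{Preliminaries}

\subsection{Generalities}
We write $\Z^+=\{0,1,2,\dots\}$. For $1<p\le2$ we put
\[
q=p'=\frac p{p-1},\qquad \gamma_p=\frac2p-1=1-\frac2q,\qquad\text{so that}\qquad \rho^2-(\gamma_p\rho)^2=\frac{4\rho^2}{pp'}.
\]
The weak $L^q$ quasi-norm is $\|f\|_{q,\infty}=\sup_{t>0}t\,(\vol\{|f|>t\})^{1/q}$. It satisfies $\int_E|f|\le p\|f\|_{q,\infty}(\vol E)^{1/p}$. The letter $C$ denotes positive constants, which never depend on $\eps$ or $k$.

\subsection{Damek--Ricci spaces}
The following standard facts hold on DR spaces and on rank one symmetric spaces alike; see \cite{DR,ADY,Hel,Koo}.

The space $S$ is a Lie group with a left-invariant metric of nonpositive curvature, and is simply connected. Let $o$ be its identity and $|x|=d(o,x)$. Let $\Sigma$ be the unit sphere of $T_oS$, with its normalized measure $d\omega$, and write $r\omega$ for $\exp_o(r\omega)$. In polar coordinates about any point the volume element is $J(r)\,dr\,d\omega$, where
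\[
J(r)=C(\sinh ar)^{m_1}(\sinh2ar)^{m_2},\qquad 2\rho=a(m_1+2m_2)>0 .
\]
Here $m_1,m_2\in\Z^+$, and $a>0$ reflects the scaling of the metric. Thus
\begin{equation}\label{J}
e^{-2\rho r}J(r)\ \text{ increases to a limit }\ J_\infty\in(0,\infty).
\end{equation}
In particular $J'\ge2\rho J$. For a compactly supported Lipschitz function $g$, integration by parts along rays gives $2\rho\int|g|^2\le2\int|g|\,|\nabla g|$, and hence McKean's inequality
\begin{equation}\label{gap}
\int|\nabla g|^2\ge\rho^2\int|g|^2 .
\end{equation}

On functions of the distance from a point, $\Delta$ acts as $\partial_r^2+(J'/J)\partial_r$. Averaging over the spheres about a point preserves smoothness and commutes with $\Delta$. Let $\phi_\lambda$ be the radial eigenfunction with eigenvalue $-(\lambda^2+\rho^2)$ and $\phi_\lambda(0)=1$. Then any eigenfunction $u$ with this eigenvalue has the \emph{mean value property}: its average over the sphere of radius $r$ about $x$ is $\phi_\lambda(r)u(x)$. The function $\phi_\lambda$ is a Jacobi function, and as $r\to\infty$,
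\begin{equation}\label{asym}
e^{(\rho-i\lambda)r}\phi_\lambda(r)=
\begin{cases}
\hc(\lambda)+o(1),&\Im\lambda<0,\\
\hc(\lambda)+\hc(-\lambda)e^{-2i\lambda r}+o(1),&\lambda\in\R\setminus\{0\},
\end{cases}
\end{equation}
with $\hc(\lambda)\ne0$ in both cases.

We also need local elliptic regularity. If $\Delta^jf$ is locally integrable for all $j\in\Z^+$, then $f$ is smooth. Moreover, for a fixed integer $m>\frac12\dim S$,
\begin{equation}\label{local}
|f(x)|\le C\int_{B(x,1)}\big(|f|+|\Delta^mf|\big).
\end{equation}
Indeed, a local parametrix of $\Delta^m$ has a bounded kernel, and $C$ is independent of $x$ by left invariance.

By the triangle inequality, $d(x,r\omega)-r$ is nonincreasing in $r$ and lies in $[-|x|,|x|]$. Its limit as $r\to\infty$ is the Busemann function $b_\omega(x)$. The Poisson transform of $F\in L^1(\Sigma)$ is
\[
\mathcal P_\lambda F(x)=\int_\Sigma e^{-(i\lambda+\rho)b_\omega(x)}F(\omega)\,d\omega .
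\]

\subsection{Symmetric spaces}
Let $S=G/K$, with Iwasawa decomposition $G=KAN$. Parametrize $A=\{a_t\}$ so that $a_to$ has unit speed and $a_{-t}na_t$ tends to the identity as $t\to+\infty$, for $n\in N$. Define $H$ by $g\in Ka_{H(g)}N$, and let $M$ be the centralizer of $A$ in $K$. The rays $ka_ro$ identify $(\Sigma,d\omega)$ with $(K/M,dk)$. If $g^{-1}k=k'a_hn$, then
\[
d(go,ka_ro)=d\big(o,a_{h+r}(a_{-r}na_r)o\big)=h+r+o(1)\qquad(r\to\infty).
\]
So $b_{kM}(go)=H(g^{-1}k)$, and $\mathcal P_\lambda$ is exactly the Poisson transform of \cite{KRS}.

\section{Characterization of eigenfunctions}

\subsection{A preparatory lemma}

\begin{lemma}\label{growth}
Let $1<p\le2$, and let $f$ be a smooth function with $\|f\|_{q,\infty}\le1$ and $\|\Delta^mf\|_{q,\infty}\le1$. Then for $0<\eps\le1$, with $C$ independent of $f$,
\[
\int_S|f|^qe^{-\eps|x|}\,dx\le\frac C\eps,\qquad
\int_S|f|^2e^{-2(\gamma_p\rho+\eps)|x|}\,dx\le\frac C\eps .
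\]
\end{lemma}

\begin{proof}
By \eqref{local}, after dividing $f$ by a fixed constant we may assume $|f|\le1$. Put $\delta=\eps/2\rho$. According as $|f|^q\le e^{-2\rho|x|}$ or not, one of the two terms on the right of
\[
|f|^qe^{-\eps|x|}\le e^{-(2\rho+\eps)|x|}+|f|^{q(1+\delta)}
\]
dominates the left side. The first term has integral at most $J_\infty/\eps$, by \eqref{J}. The second has integral
\[
(1+\delta)\int_0^1t^\delta\vol\{|f|^q>t\}\,dt\le\frac{1+\delta}\delta=1+\frac{2\rho}\eps .
\]
This proves the first estimate. The second follows from it, because
\[
|f|^2e^{-2\gamma_p\rho|x|}=(|f|^q)^{2/q}(e^{-2\rho|x|})^{1-2/q}\le|f|^q+e^{-2\rho|x|}.\qedhere
\]
\end{proof}

\subsection{The Poisson representation}

\begin{theorem}\label{poisson}
Let $1<p\le2$, $\Im\lambda=-\gamma_p\rho$ and $\lambda\ne0$. If $u\in L^{q,\infty}(S)$ and $\Delta u=-(\lambda^2+\rho^2)u$, then $u=\mathcal P_\lambda F$ for some $F\in L^q(\Sigma)$.
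\end{theorem}

\begin{proof}
Put $s=i\lambda+\rho$, so that $\Re s=2\rho/p$. On $(0,\infty)\times\Sigma$ consider the probability measure $d\mu=e^{-t}dt\,d\omega$ and the functions
\[
U_\eps(t,\omega)=u(r\omega)e^{-sr}J(r),\qquad\text{where } r=t/\eps .
\]
Since $q/p=q-1$, \eqref{J} and Lemma \ref{growth}, applied to a multiple of $u$, give
\[
\int|U_\eps|^q\,d\mu\le J_\infty^{q-1}\,\eps\int_S|u(y)|^qe^{-\eps|y|}\,dy\le C .
\]
Hence $U_\eps$ converges weakly in $L^q(\mu)$ to some $U$, along a sequence $\eps\to0$.

Fix $x\in S$. We compute $\eps\int_Su(y)e^{-(s+\eps)d(x,y)}dy$ in polar coordinates about $x$, using the mean value property, and also in polar coordinates about $o$. The result is
\begin{equation}\label{twoways}
u(x)\cdot\eps\int_0^\infty\phi_\lambda(r)e^{-(s+\eps)r}J(r)\,dr
=\int U_\eps(t,\omega)\,e^{-(s+\eps)(d(x,r\omega)-r)}\,d\mu .
\end{equation}
The integral converges absolutely, since the exponential on the right is bounded.

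By \eqref{J} and \eqref{asym}, the coefficient of $u(x)$ tends to $\kappa=\hc(\lambda)J_\infty\ne0$. (For real $\lambda$ the oscillating term contributes a multiple of $\eps/(\eps+2i\lambda)$, which tends to $0$.) On the right $r=t/\eps\to\infty$, so the exponential tends to $e^{-sb_\omega(x)}$ pointwise and boundedly, hence in the norm of $L^p(\mu)$. Therefore
\[
\kappa\,u(x)=\int U(t,\omega)e^{-sb_\omega(x)}\,d\mu .
\]
As $U$ does not depend on $x$, we may take $F(\omega)=\kappa^{-1}\int_0^\infty U(t,\omega)e^{-t}dt$.
\end{proof}

\section{Roe's theorem on complete manifolds}

In this section $Y$ is any complete connected Riemannian manifold, $|x|$ is the distance from a fixed point, and $\rho\ge0$ is a number for which \eqref{gap} holds on $Y$.

\subsection{Green's formula with a weight}
For $b>0$ put
\[
(f,g)_b=\int_Yf\bar g\,e^{-2b|x|}dx,\qquad\|f\|_b=(f,f)_b^{1/2},\qquad[f]_b=\|f\|_b+\|\Delta f\|_b .
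\]

\begin{lemma}\label{green}
If $f,g$ are smooth and $[f]_b,[g]_b<\infty$, then
\begin{align}
\Re(-\Delta f,f)_b&\ge(\rho^2-b^2)\|f\|_b^2,\label{positive}\\
|(\Delta f,g)_b-(f,\Delta g)_b|&\le4b\,[f]_b[g]_b\qquad\text{when }b\le1.\label{symmetric}
\end{align}
\end{lemma}

\begin{proof}
For $\delta>0$ let $\eta=\max(e^{-b|x|}-\delta,0)$. This is a compactly supported Lipschitz function with $|\nabla\eta|\le be^{-b|x|}$, and it increases to $e^{-b|x|}$ as $\delta\downarrow0$. Integration by parts gives
\begin{equation}\label{parts}
-\int(\Delta f)\bar g\,\eta^2=\int\big(\nabla(\eta f)-f\nabla\eta\big)\cdot\big(\nabla(\eta\bar g)+\bar g\nabla\eta\big).
\end{equation}
For $g=f$ the real part of the right side is $\int|\nabla(\eta f)|^2-\int|f\nabla\eta|^2$. Applying \eqref{gap} to $\eta f$ and letting $\delta\to0$ proves \eqref{positive}. The same identity shows that, for $b\le1$,
\[
\int|\nabla(\eta f)|^2\le\|\Delta f\|_b\|f\|_b+b^2\|f\|_b^2\le[f]_b^2 .
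\]
Now interchange $f$ and $\bar g$ in \eqref{parts} and subtract:
\[
\Big|\int(\bar g\Delta f-f\Delta\bar g)\eta^2\Big|
=2\Big|\int\bar g\nabla\eta\cdot\nabla(\eta f)-f\nabla\eta\cdot\nabla(\eta\bar g)\Big|\le4b[f]_b[g]_b .
\]
Letting $\delta\to0$ proves \eqref{symmetric}.
\end{proof}

\subsection{Result for sequences of functions}
Fix $c>0$, $\beta\ge0$, and $I=\Z$ or $\Z^+$. Call a sequence $u=(u_k)_{k\in I}$ of smooth functions \emph{admissible} if $-\Delta u_k=cu_{k+1}$ for all $k\in I$ and, for some $\ell$,
\begin{equation}\label{adm}
\sup_{k\in I}\|u_k\|_{\beta+\eps}^2\le C\eps^{-\ell}\qquad(0<\eps\le1).
\end{equation}

\begin{theorem}\label{roe}
Let $u$ be admissible.
\begin{enumerate}
\item[(a)] If $I=\Z$ and $\beta=0$, then $u_1=u_0$.
\item[(b)] If $c=\rho^2-\beta^2$, then $u_1=u_0$.
\item[(c)] If $c<\rho^2-\beta^2$, then $u=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The admissible sequences form a vector space which is invariant under the shift $(\tau u)_k=u_{k+1}=-c^{-1}\Delta u_k$. For $0<\eps\le1$ give it the inner product
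\[
\langle u,v\rangle=\sum_{k\in I}e^{-2\eps|k|}(u_k,v_k)_{\beta+\eps},
\]
with norm $\|\cdot\|$. Comparing adjacent weights, and summing \eqref{positive} over $k$, we get
\begin{equation}\label{two}
\|\tau u\|\le e^\eps\|u\|,\qquad\Re\langle\tau u,u\rangle\ge\frac{\rho^2-(\beta+\eps)^2}c\,\|u\|^2 .
\end{equation}
In case (c) the last fraction exceeds $e^\eps$ for small $\eps$, which forces $u=0$.

\smallskip\noindent{\bf Step 1.} In cases (a) and (b) there is a $C$, independent of $\eps$ and of the admissible sequence $u$, such that
\begin{equation}\label{key}
\|(\tau-1)u\|^2\le C\eps\|u\|^2 .
\end{equation}

In case (b) the fraction in \eqref{two} is at least $1-C\eps$, so
\[
\|\tau u-u\|^2=\|\tau u\|^2-2\Re\langle\tau u,u\rangle+\|u\|^2\le(e^{2\eps}-1+2C\eps)\|u\|^2 .
\]

In case (a) the shift is almost symmetric and almost isometric: for admissible $u,v$,
\[
|\langle\tau u,v\rangle-\langle u,\tau v\rangle|\le C\eps\|u\|\|v\|,\qquad
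|\langle\tau u,\tau v\rangle-\langle u,v\rangle|\le C\eps\|u\|\|v\| .
\]
The first inequality follows by summing \eqref{symmetric} and using Cauchy--Schwarz and $\|\tau\|\le e$. The second follows by shifting the summation index, since $I=\Z$. Take $v=\tau u-u$, so that $\|v\|\le4\|u\|$ and $v+\tau v=\tau^2u-u$. Then
\[
\|v\|^2+\langle\tau v,v\rangle=\big(\langle\tau^2u,v\rangle-\langle\tau u,\tau v\rangle\big)+\big(\langle\tau u,\tau v\rangle-\langle u,v\rangle\big)
\]
has modulus at most $C\eps\|u\|^2$. Since $\Re\langle\tau v,v\rangle\ge-c^{-1}\eps^2\|v\|^2$ by \eqref{two}, we obtain \eqref{key}.

\smallskip\noindent{\bf Step 2.} By \eqref{adm}, $\|u\|^2=O(\eps^{-\ell-1})$. Fix an integer $n>\ell+1$. Applying \eqref{key} $n$ times gives
\[
\|(\tau-1)^nu\|^2=O(\eps^{n-\ell-1})\longrightarrow0\qquad(\eps\to0).
\]
The left side can only increase as $\eps$ decreases, so $(\tau-1)^nu=0$. Thus $k\mapsto u_k$ is a polynomial. It is bounded in the norm $\|\cdot\|_{\beta+1}$, and so it is constant.
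\end{proof}

\section{Proof of Theorems \ref{thmA}, \ref{thmB} and of their version for distributions}

\subsection{Completion of the proofs}
For Theorem \ref{thmA} take
\[
p=2,\qquad I=\Z,\qquad\lambda=\alpha,
\]
and for Theorem \ref{thmB} take $I=\Z^+$ and $\lambda=-i\gamma_p\rho$. In both cases put $\beta=\gamma_p\rho$, $c=\lambda^2+\rho^2$ and $u_k=(-c)^{-k}\Delta^kf$.

The functions $u_k$ are smooth by elliptic regularity. They and $\Delta^mu_k=(-c)^mu_{k+m}$ are bounded in $L^{q,\infty}(S)$, uniformly in $k$. So $(u_k)$ is admissible by Lemma \ref{growth}. Theorem \ref{roe}(a), respectively (b), gives $u_1=u_0$, that is, $\Delta f=-cf$. Theorem \ref{poisson} then gives $f=\mathcal P_\lambda F$ with $F\in L^q(\Sigma)$. \qed

\subsection{Result for tempered distributions}
Theorems \ref{thmA} and \ref{thmB} are now proved. We add the following statement, which contains the two theorems of \cite[section 5]{KRS}.

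For $1<p\le2$ the Schwartz space $C^p(S)$ is defined by the seminorms
\[
\sup_{x\in S}\,(1+|x|)^ne^{2\rho|x|/p}|D\varphi(x)|,\qquad n\in\Z^+,\quad D\text{ a left-invariant differential operator}.
\]
Using $\phi_0^{-2/p}$ in place of the exponential gives the same topology, since $\phi_0(r)\asymp(1+r)e^{-\rho r}$. The subspace $C_c^\infty(S)$ is dense, and the elements of the dual are the $L^p$-tempered distributions.

\begin{theorem}\label{dist}
Let $1<p\le2$, $z\in\C\setminus\{0\}$, and $I=\Z$ or $\Z^+$. Let $(T_k)_{k\in I}$ be $L^p$-tempered distributions with $\Delta T_k=zT_{k+1}$ and $|\langle T_k,\varphi\rangle|\le\nu(\varphi)$ for one continuous seminorm $\nu$ on $C^p(S)$.
\begin{enumerate}
\item[(a)] If $p=2$ and $I=\Z$, then $\Delta T_0=-|z|T_0$.
\item[(b)] If $|z|=4\rho^2/pp'$, then $\Delta T_0=-|z|T_0$.
\item[(c)] If $|z|<4\rho^2/pp'$, then all $T_k$ vanish.
\item[(d)] If $p<2$ and $|z|>4\rho^2/pp'$, then $T_0$ need not be an eigendistribution.
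\end{enumerate}
\end{theorem}

\begin{proof}
For (a)--(c), replace $T_k$ by $(-z/|z|)^kT_k$, so that $-\Delta T_k=cT_{k+1}$ with $c=|z|$. Fix a radial $\psi\in C_c^\infty(B(o,1))$ and put $\psi_y(x)=\psi(y^{-1}x)$. This is a function of $d(x,y)$, so $\Delta_y\psi_y(x)=\Delta_x\psi_y(x)$. Hence the smooth functions $g_k(y)=\langle T_k,\psi_y\rangle$ satisfy $-\Delta g_k=cg_{k+1}$. So do their spherical averages about $o$,
\[
u_k(r)=\langle T_k,\Psi_r\rangle,\qquad\Psi_r=\int_\Sigma\psi_{r\omega}\,d\omega .
\]

For $x\in S$ let $E=\{\omega:d(x,r\omega)<1\}$. The points $t\omega$ with $\omega\in E$ and $r<t<r+1$ lie in $B(x,2)$, so $J(r)\int_Ed\omega\le\vol B(o,2)$. Therefore $\int_Ed\omega\le Ce^{-2\rho r}$, and $|D\Psi_r|\le C\|D\psi\|_\infty e^{-2\rho r}$ for every left-invariant $D$. Since $\Psi_r$ is supported in $\{|x|\le r+1\}$, we get, for some $n$,
\[
|u_k(r)|\le\nu(\Psi_r)\le C(1+r)^ne^{-2\rho r/q}.
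\]
With $\beta=\gamma_p\rho$ this gives $|u_k(r)|^2e^{-2\beta r}J(r)\le C(1+r)^{2n}$, so $(u_k)$ is admissible.

Apply Theorem \ref{roe} and evaluate at $r=0$. We find $\langle T,\psi\rangle=0$, where $T=T_1-T_0$ in cases (a) and (b), and $T$ is any $T_k$ in case (c). Left translations commute with $\Delta$ and are continuous on $C^p(S)$, so likewise $\langle T,\psi_y\rangle=0$ for every $y\in S$. Letting $\psi$ run through an approximate identity, we conclude that $T=0$.

For (d), choose $\lambda=t-i\gamma_p\rho$ with $t>0$ such that $\zeta=-(\lambda^2+\rho^2)$ has modulus $|z|$. Then $\zeta\ne\bar\zeta$. Put
\[
T_k=(\zeta/z)^k\phi_\lambda+(\bar\zeta/z)^k\overline{\phi_\lambda}.
\]
By \eqref{asym}, $|T_k(x)|\le Ce^{-2\rho|x|/q}$, so the hypotheses hold. But $T_0$ is a sum of two nonzero eigenfunctions with different eigenvalues.
\end{proof}

\subsection{Concluding remarks}\leavevmode

\noindent(i) Inequality \eqref{gap} is trivial for $\rho=0$. Hence Theorem \ref{roe}(a) proves Strichartz's theorem for uniformly bounded sequences on every complete manifold of polynomial volume growth, and in particular on $\R^n$.

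\noindent(ii) The converse of Theorem \ref{poisson} is not part of Theorems \ref{thmA} and \ref{thmB}, and we have not addressed it. For symmetric spaces see \cite{LR,Sj} when $p<2$, and \cite{Kum} when $p=2$.

\end{document}
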